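\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\sc On the trimmed Kolmogorov distance: an assumption-free limit theorem, its exact rate and its least favourable law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trimmed Kolmogorov distance measures how far a distribution is from being a contaminated version of a model. Del Barrio, Inouzhe and Matr\'an proved a central limit theorem for its sample version, under regularity conditions that exclude the null hypothesis. We prove it for every pair of distributions on the line, together with a Gaussian approximation whose error is $O(\log n/\sqrt n)$ uniformly in the pair and in the trimming level. We show that this rate is exact: the logarithm cannot be removed, even at one fixed quantile and with a nondegenerate normal limit. We also find the least favourable distributions. By the Brunn--Minkowski inequality, contamination at a single point is the worst case at every sample size, exactly for trimming by deletion and up to rounding for fractional trimming. As an application we obtain uniformly valid confidence bounds with optimal constants. At each positive trimming level, the $5\%$ Kolmogorov constant $1.358$ can be replaced by $1.274$.
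\end{abstract}

\section{Introduction}

With enough data, a test of exact fit detects departures from a model that are too small to matter. A remedy that goes back to Hodges and Lehmann \cite{HL} is to enlarge the null hypothesis. One natural enlargement of a distribution function (d.f.) $F_0$ on the line is Huber's contamination neighbourhood \cite{Huber},
\[
\mathcal V_\alpha(F_0)=\{(1-\alpha)F_0+\alpha Q:\ Q \text{ a d.f.}\},\qquad 0\le\alpha<1 .
\]
It can also be described through the set $R_\alpha(F)$ of $\alpha$-trimmings of $F$, which are the d.f.'s $G$ such that $F-(1-\alpha)G$ is nondecreasing. Indeed, $F\in\mathcal V_\alpha(F_0)$ if and only if $F_0\in R_\alpha(F)$, see \cite{optTrim}. Del Barrio, Inouzhe and Matr\'an \cite{BIM} based their approach to model validation on the \emph{trimmed Kolmogorov distance} and its plug-in estimator,
\[
d=d_K(F_0,R_\alpha(F))=\inf_{G\in R_\alpha(F)}\|G-F_0\|,\qquad d_n=d_K(F_0,R_\alpha(F_n)).
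\]
Here $\|\cdot\|$ is the supremum norm and $F_n$ is the empirical d.f.\ of independent observations $X_1,\dots,X_n$ with d.f.\ $F$. Throughout we write
\[
\beta=1-\alpha,\qquad S_n=\beta\sqrt n\,(d_n-d).
\]

The main result of \cite{BIM}, Theorem 4.1 there, states that $S_n$ converges in law to the maximum of a Gaussian process. It requires $F$ and $F_0$ to be continuous, $F$ to be strictly increasing, and $F_0(X_1)$ to have a positive continuous density. A further technical condition fails whenever $d=0$, so the theorem never applies under the null hypothesis. The convergence is pointwise in $(F,F_0)$ and comes with no rate. The limit depends on unknown sets, and it is bounded in \cite{BIM} by Kolmogorov's law in order to obtain lower confidence bounds.

Our first goal is to remove all these conditions and to find the best uniform rate. Theorem \ref{main} gives the limit $Z$ of $S_n$ for arbitrary $F$, $F_0$ and $\alpha$. It also gives explicit functionals $Z_n\downarrow Z$ of a Brownian bridge such that, for every $\alpha\in[0,1)$ and every $x>0$,
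\begin{equation}\label{intro}
\sup_{F,F_0}\big|\PP(S_n>x)-\PP(Z_n>x)\big|\asymp\frac{\log n}{\sqrt n}.
\end{equation}
The upper bound rests on the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT}. The lower bound is the harder part. That coupling is known to be optimal for whole paths, but for the law of a single maximum one might expect the rate $n^{-1/2}$. Nagaev \cite{Nagaev70} and Sakhanenko \cite{Sakh} proved this faster rate for random walks crossing a fixed Lipschitz boundary. In our problem the boundary may have slope of order $\sqrt n$. We construct one on which the skewness of the counts produces a bias of the same sign at each of about $\log n$ scales.

Our second goal is to identify the worst case. We prove that the $n$-th root of the acceptance probability of a trimmed Kolmogorov test is a concave function of $F$, when trimming means deleting observations. Hence the least favourable contamination is a point mass. This leads to the exact limit of $\sup_{F,F_0}\PP(S_n>x)$. For $0<\alpha<1/2$ this limit behaves like $e^{-2x^2}$ for large $x$, which is half of Kolmogorov's tail.

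Several ingredients are known. The interval formula for $d$ in Section \ref{trim} appears, in quantile form, in Theorem 3.3 of \cite{Box}. Once it is available for all pairs, the qualitative convergence of $S_n$ also follows from the directional delta method of C\'arcamo, Cuevas and Rodr\'iguez \cite{CCR}, which extends work of Raghavachari \cite{Rag}. That method gives no rate, and the supremum is not uniformly differentiable (Example 2.1 in \cite{CCR}). Least favourable pairs for a one-sided problem, contaminated stochastic order, were found in \cite{stoch}. For a kernel version of the trimmed distance, Inouzhe \cite{Inouzhe} recently obtained uniformly valid but conservative thresholds from concentration inequalities. Our concavity proof uses Postnikov's \cite{Post} link between matchings and mixed volumes, and the concavity is an instance of the log-concavity of matroid polynomials \cite{AOV,BH}. The induction behind the lower bound in \eqref{intro} is in the style of the contraction method \cite{NR}. To our knowledge, \eqref{intro} and the solution of the worst-case problem are new.

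Section \ref{trim} contains two deterministic facts about trimming. Section \ref{test} solves the worst-case problem in finite samples. Section \ref{clt} states the limit theorem and applies it to confidence bounds, and Section \ref{concl} lists what remains open. The proof of the main theorem is in the Appendix.

\section{Trimming, intervals and subsamples}\label{trim}

We identify a d.f.\ with its probability and give it the values $0$ and $1$ at $-\infty$ and $+\infty$. By an \emph{interval} we mean $I=(x,y]$ with $-\infty\le x\le y\le\infty$, possibly empty, and we put $F(I)=F(y)-F(x)$. The weight of $I$ is $w_I=1/2$ if $x$ and $y$ are both finite, and $w_I=1$ otherwise. Thus
\begin{equation}\label{weight}
w_I|f(y)-f(x)|\le\|f\|\qquad\text{whenever } f(\pm\infty)=0 .
\end{equation}

\begin{prop}\label{dual}
For all d.f.'s $F,F_0$ and all $\alpha\in[0,1)$, the infimum defining $d$ is attained, and
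\[
\beta d=\sup_I\, w_I\big(\beta F_0(I)-F(I)\big).
\]
\end{prop}

\begin{proof}
Call the supremum $\delta$. The empty interval shows that $\delta\ge0$. If $G\in R_\alpha(F)$ then $F(I)\ge\beta G(I)$, so \eqref{weight} gives $\delta\le\beta\|G-F_0\|$. Hence $\delta\le\beta d$.

For the converse put $D=\beta F_0-F$. The definition of $\delta$ gives
\[
D(y)\le\delta,\qquad D(x)\ge-\alpha-\delta,\qquad D(y)-D(x)\le2\delta\quad(x\le y).
\]
Define the right-continuous function $G$ by
\[
\beta G(y)=\min\Big\{F(y),\ \beta,\ F(y)+\delta+\inf_{x\le y}D(x)\Big\}.
\]
The third entry is nondecreasing in $y$, because $F(y')+D(x)\ge\beta F_0(y)=F(y)+D(y)$ for $y<x\le y'$. Also $G(-\infty)=0$, and $G(\infty)=1$ because $1+\delta+\inf D\ge\beta$. So $G$ is a d.f. Each entry minus $F(y)$ is nonincreasing, so $G\in R_\alpha(F)$. The third entry is at most $\beta F_0(y)+\delta$, and all three entries are at least $\beta F_0(y)-\delta$. Therefore $\beta\|G-F_0\|\le\delta$.
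\end{proof}

A trimming of $F_n$ may keep a fraction of an observation. It is useful to compare $d_n$ with the statistic obtained by deleting whole observations. Let $m=\lceil n\beta\rceil$ and
\[
\hat d_n=\min\big\{\|G-F_0\|:\ G\text{ is the empirical d.f.\ of $m$ of the $n$ observations}\big\}.
\]

\begin{prop}\label{round}
For every sample, $0\le m\hat d_n-n\beta d_n\le 3/2$.
\end{prop}

\begin{proof}
Let $d_n'=d_K(F_0,R_{1-m/n}(F_n))$. Proposition \ref{dual} gives $0\le md_n'-n\beta d_n\le m-n\beta\le1$, and clearly $d_n'\le\hat d_n$. Let $G$ attain $d_n'$. The step function $mG$ increases from $0$ to $m$, and its jumps are bounded by the jumps of $nF_n$, which are integers. The same is then true of $\lfloor mG+1/2\rfloor$, which is therefore the counting function of a subsample of size $m$. Hence $m\hat d_n\le md_n'+1/2$.
\end{proof}

\section{Hypothesis testing and the least favourable contamination}\label{test}

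The size of a test of $H_0:F\in\mathcal V_\alpha(F_0)$ is a supremum over all contaminating distributions. For the test based on $\hat d_n$, the next theorem reduces it to a finite maximum. We write $\delta_u$ for the point mass at $u$.

\begin{theorem}\label{concave}
For all $n$, $\alpha$, $F_0$ and $r\ge0$, the function $F\mapsto\PP_F(\hat d_n\le r)^{1/n}$ is concave on the set of all d.f.'s. Moreover,
\[
\sup_{F\in\mathcal V_\alpha(F_0)}\PP_F(\hat d_n>r)=\max_{u\in\R}\ \PP_{\beta F_0+\alpha\delta_u}(\hat d_n>r),
\]
and the probability on the right takes at most $2m+1$ values as $u$ varies.
\end{theorem}

\begin{proof}
Put
\[
J_i=\Big\{y:\ F_0(y)\ge\tfrac im-r,\ \ F_0(y-)\le\tfrac{i-1}m+r\Big\}\quad(i\le m),\qquad J_i=\R\quad(m<i\le n).
\]
The empirical d.f.\ of points $y_1\le\dots\le y_m$ is within $r$ of $F_0$ if and only if $y_i\in J_i$ for all $i\le m$. This already holds if some rearrangement $(x_i)$ of the points satisfies $x_i\in J_i$. Indeed, one of $x_i,\dots,x_m$ is at most $y_i$, which gives the first inequality defining $J_i$, and one of $x_1,\dots,x_i$ is at least $y_i$, which gives the second. Let $A(y)=\{i\le n:\ y\in J_i\}$. We have shown that $\hat d_n\le r$ if and only if the sets $A(X_1),\dots,A(X_n)$ have distinct representatives.

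For $A\subset\{1,\dots,n\}$ let $\Sigma_A\subset\R^n$ be the convex hull of $0$ and the basis vectors $e_i$, $i\in A$. We use standard facts about the mixed volume $V$, see \cite[Section 5.1]{Schneider}. It is symmetric and monotone in each argument. It equals $1/n!$ when the arguments are the segments $[0,e_1],\dots,[0,e_n]$, and also when all of them are $\Sigma_{\{1,\dots,n\}}$. It vanishes unless the arguments contain segments with linearly independent directions.

If $A_1,\dots,A_n$ have distinct representatives, monotonicity gives $V(\Sigma_{A_1},\dots,\Sigma_{A_n})=1/n!$. If they do not, Hall's theorem provides $j$ of the sets whose union has fewer than $j$ elements, and then $V(\Sigma_{A_1},\dots,\Sigma_{A_n})=0$. With $p_A(F)=\PP_F(A(X_1)=A)$, Minkowski's expansion of the volume now yields
\[
\PP_F(\hat d_n\le r)=n!\sum_{A_1,\dots,A_n}p_{A_1}(F)\cdots p_{A_n}(F)\,V(\Sigma_{A_1},\dots,\Sigma_{A_n})
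=n!\,\mathrm{vol}\Big(\sum_Ap_A(F)\,\Sigma_A\Big).
\]
The Brunn--Minkowski inequality \cite[Section 7.1]{Schneider} says that $\mathrm{vol}^{1/n}$ is concave under Minkowski combinations. Since $p_A$ is affine in $F$, the first claim follows.

The sets $J_1,\dots,J_m$ are convex, so $A(\cdot)$ takes at most $2m+1$ values. Choose a point $u_A$ for each value $A$. The vector $p(\beta F_0+\alpha Q)$ is a convex combination of the vectors $p(\beta F_0+\alpha\delta_{u_A})$, with weights $p_A(Q)$. A concave function attains its minimum over a convex hull at one of the generating points.
\end{proof}

Point masses are also the worst case for the estimation error $S_n$, among all pairs $(F,F_0)$, whether or not $H_0$ holds. Let $F_U$ be the uniform d.f.\ on $[0,1]$, and let $\pi_n(x)$ be the supremum of $\PP(S_n>x)$ over the pairs $F=\beta F_U+\alpha\delta_u$, $F_0=F_U$, with $u\in[0,1]$.

\begin{corollary}\label{worst}
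For all $n\ge1$, $\alpha\in[0,1)$ and $x\ge0$,
\[
\pi_n(x)\le\sup_{F,F_0}\PP(S_n>x)\le\pi_n\Big(x-\frac{3}{2\sqrt n}\Big).
\]
\end{corollary}

\begin{proof}
Only the second inequality needs proof. Let $G\in R_\alpha(F)$ attain $d$, and write $F=\beta G+\alpha Q$. By the triangle inequality, $d_n-d\le d_K(G,R_\alpha(F_n))$.

Generate independent pairs $(X_j,V_j)$ as follows. With probability $\beta$, draw $V_j$ uniformly on $(0,1)$ and set $X_j=G^{-1}(V_j)$. Otherwise draw $X_j$ from $Q$ and set $V_j=G(X_j)$. Then $X_j$ has d.f.\ $F$, and $V_j$ has a d.f.\ $F^*\in\mathcal V_\alpha(F_U)$. Let $F_n^*$ be the empirical d.f.\ of the $V_j$.

For $I=(x,y]$, let $I^*$ be the open interval obtained by replacing each finite endpoint by its image under $G$. Then $F_U(I^*)=G(I)$, and $V_j\in I^*$ implies $X_j\in I$. A nonempty $I^*$ is an increasing limit of intervals of weight $w_I$. So Proposition \ref{dual} gives $d_K(G,R_\alpha(F_n))\le d_K(F_U,R_\alpha(F_n^*))$.

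It therefore suffices to treat $F_0=F_U$ and $F\in\mathcal V_\alpha(F_U)$, where $d=0$. By Proposition \ref{round} and Theorem \ref{concave},
\[
\PP_F(S_n>x)\le\PP_F(m\hat d_n>x\sqrt n)\le\max_u\PP_{\beta F_U+\alpha\delta_u}(m\hat d_n>x\sqrt n)\le\pi_n\Big(x-\frac3{2\sqrt n}\Big).
\]
Points $u\notin[0,1]$ can be ignored, since $A(u)$ then equals $A(0)$ or $A(1)$.
\end{proof}

\section{A central limit theorem and its applications}\label{clt}

\subsection{The limit law and the rate of approximation}

By Proposition \ref{dual}, every interval has a nonnegative \emph{slack}
\[
\ell(I)=\beta d-w_I\big(\beta F_0(I)-F(I)\big),
\]
and $\inf_I\ell(I)=0$. Let $\mathcal T$ be the set of all limits of triples $(F(x_j),F(y_j),w_{I_j})$ along sequences $I_j=(x_j,y_j]$ with $\ell(I_j)\to0$. This set is nonempty and compact. For a Brownian bridge $B$ on $[0,1]$, define
\begin{align*}
Z_n&=\sup_{I=(x,y]}\Big\{w_I\big(B(F(y))-B(F(x))\big)-\sqrt n\,\ell(I)\Big\},\\
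Z&=\max_{(s,t,w)\in\mathcal T}w\big(B(t)-B(s)\big).
\end{align*}

\begin{theorem}\label{main}
Let $F$ and $F_0$ be arbitrary d.f.'s and let $\alpha\in[0,1)$.
\begin{itemize}
\item[(a)] $Z_n$ decreases to $Z$, and $S_n$ converges in law to $Z$.
\item[(b)] For $n\ge2$, the sample and $B$ can be constructed on one probability space so that
\[
\PP\Big(|S_n-Z_n|>\frac{12\log n+z}{\sqrt n}\Big)\le2e^{-z/6},\qquad z>0 .
\]
For each $x_0>0$ there is a constant $C$, depending only on $x_0$, such that the d.f.'s of $Z_n$ and $Z$ are $C$-Lipschitz on $[x_0,\infty)$ and
\[
\sup_{x\ge x_0}\big|\PP(S_n>x)-\PP(Z_n>x)\big|\le C\,\frac{\log n}{\sqrt n}.
\]
\item[(c)] This rate cannot be improved, for any $\alpha$ and at any $x$. Let $F=F_U$. For every large $n$ there is a d.f.\ $F_0$, with $d=3/5$ and with $Z$ a nondegenerate normal variable, such that for all $x\in\R$
\[
\PP(Z_n>x)-\PP(S_n>x)\ge\frac{c\,\varphi_\alpha(x)\log n-C_\alpha}{\sqrt n}.
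\]
Here $c>0$ is an absolute constant, $C_\alpha$ depends only on $\alpha$, and $\varphi_\alpha$ is the centred normal density with variance $\frac\beta5(1-\frac\beta5)$.
\end{itemize}
\end{theorem}

Parts (b) and (c) together give \eqref{intro}.

\begin{remark}
Under the assumptions of \cite{BIM}, the left half-lines, right half-lines and bounded intervals in $\mathcal T$ produce the three terms of the limit obtained there, indexed by the sets $T_1$, $T_2$ and $T_3$. When $d=0$, the function $F_0\circ F^{-1}(t)-t/\beta$ is nonincreasing and vanishes at $0$. The point $0$ then lies in the set $T_1^*$ that \cite{BIM} assumes to be empty. So the whole null hypothesis is outside that theorem, whereas Theorem \ref{main} covers it.
\end{remark}

\begin{remark}
The last bound in (b) does not extend to $x=0$. Let $\alpha>0$, let $F$ and $F_0$ give masses $1/n$ and $1/(n\beta)$ to the point $0$, and let both put their remaining mass at $1$. Outside events of exponentially small probability, $S_n>0$ if and only if no observation equals $0$, and $Z_n>0$ if and only if $B(1/n)>0$. The two probabilities tend to $1/e$ and $1/2$.
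\end{remark}

The theorem also determines how fast $S_n$ approaches its limit $Z$. Let $W_1$ be the $L^1$-Wasserstein distance between laws. Since $Z_n\ge Z$, we have $W_1(Z_n,Z)=\E(Z_n-Z)$. Integrating the tail bound in (b) gives, for every pair,
\begin{equation}\label{w1}
\big|W_1(S_n,Z)-\E(Z_n-Z)\big|\le\frac{12(1+\log n)}{\sqrt n}.
\end{equation}
The term $\E(Z_n-Z)$ can dominate even in regular cases. This is why \eqref{intro} involves $Z_n$ and not $Z$.

\begin{ex}\emph{The Gaussian shift model.}
Let $F_0=N(0,1)$ and $F=N(\mu,1)$ with $\mu>0$, as in Example 4.1 of \cite{BIM}, and let $\Phi$ be the standard normal d.f. The function $\beta F_0-F$ increases from $0$ to $\beta d>0$ and then decreases to $-\alpha$. So all intervals other than left half-lines have slack at least $\beta d/2$, and they change $\E Z_n$ by an exponentially small amount.

In terms of $t=F(y)$, the slack of $(-\infty,y]$ is $\ell(t)=\beta d+t-\beta\Phi(\mu+\Phi^{-1}(t))$. This function vanishes at a single point $t_0\in(0,1)$ and has $\ell''>0$ on $(0,1)$. Hence $a(t-t_0)^2\le\ell(t)\le a'(t-t_0)^2$ on $[0,1]$ for some $a,a'>0$, and $Z=B(t_0)$. Write $B(t)=W(t)-tW(1)$ with $W$ a Brownian motion, and note that
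\[
|t-t_0|\,|W(1)|\le\frac a2\sqrt n\,(t-t_0)^2+\frac{W(1)^2}{2a\sqrt n}.
\]
Up to $O(n^{-1/2})$, the mean $\E(Z_n-Z)$ therefore lies between two quantities of the form $\E\max_t\{W(t)-W(t_0)-\kappa\sqrt n(t-t_0)^2\}$ with $\kappa>0$. The rescaling $t-t_0=n^{-1/3}v$ shows that each is of exact order $n^{-1/6}$. By \eqref{w1}, $W_1(S_n,Z)\asymp n^{-1/6}$. \hfill$\Box$
\end{ex}

\subsection{Applications to confidence bounds}

The set $\mathcal T$ is unknown in practice, so we need the extreme laws of $S_n$. For $\alpha\in(0,1)$ and $a\in[0,\beta]$, let
\[
Y_{\alpha,a}=\max\Big\{\max_{t\le a}B(t),\ \max_{t\ge a+\alpha}(-B(t)),\ \tfrac12\max_{(s,t)}\big(B(t)-B(s)\big)\Big\},
\]
where the last maximum is over pairs $s\le t$ that lie both in $[0,a]$ or both in $[a+\alpha,1]$. Put
\[
\Pi_\alpha(x)=\sup_{0\le a\le\beta}\PP(Y_{\alpha,a}>x),\qquad \bar\Phi=1-\Phi,\qquad v_\alpha^2=\max_{0\le q\le\beta}q(1-q).
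\]

\begin{theorem}\label{extreme}
Let $\alpha\in(0,1)$ and $x>0$. As $n\to\infty$,
\[
\sup_{F,F_0}\PP(S_n>x)=\Pi_\alpha(x)+O\Big(\frac{\log n}{\sqrt n}\Big),\qquad
\sup_{F,F_0}\PP(S_n<-x)\to\bar\Phi(x/v_\alpha).
\]
The first statement remains true if the supremum is restricted to $F_0=F_U$ and $F\in\mathcal V_\alpha(F_U)$.
\end{theorem}

\begin{proof}
Let $F_0=F_U$ and $F=\beta F_U+\alpha\delta_u$ with $u\in[0,1]$. Intervals that do not contain $u$ have slack $0$, and the others have slack at least $\alpha/2$. Hence $Z=Y_{\alpha,\beta u}\ge0$, and $Z_n=Z$ whenever $\|B\|\le\alpha\sqrt n/2$. Theorem \ref{main}(b) then shows that $\pi_n=\Pi_\alpha+O(\log n/\sqrt n)$ uniformly on $[x/2,\infty)$, and that $\Pi_\alpha$ is Lipschitz there. Corollary \ref{worst} gives both claims about the upper tail.

For the lower tail, take any pair $(F,F_0)$ and any $(s,t,w)\in\mathcal T$. Since $d\ge0$, we have $t-s\le\beta$. So $Z_n\ge w(B(t)-B(s))$, which is a centred normal variable with variance at most $v_\alpha^2$. The coupling in (b) shows that the upper limit of the supremum is at most $\bar\Phi(x/v_\alpha)$. Conversely, let $F_0=\delta_0$ and $F=q\delta_0+(1-q)\delta_1$ with $0<q<\beta$. Then $\mathcal T=\{(0,q,1)\}$ and $Z=B(q)$. Apply (a) and let $q\to\min(1/2,\beta)$.
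\end{proof}

Thus the bounds
\[
d\ge d_n-\frac{x}{\beta\sqrt n}\qquad\text{and}\qquad d\le d_n+\frac{x}{\beta\sqrt n}
\]
have worst-case asymptotic error probabilities exactly $\Pi_\alpha(x)$ and $\bar\Phi(x/v_\alpha)$. For $\alpha\le1/2$ this confirms the constant in the upper confidence bound of \cite{BIM}, now with uniform validity. For $\alpha>1/2$ it lowers that constant. To compare the lower confidence bounds, we make $\Pi_\alpha$ explicit up to a small error.

Conditionally on $B(a)=y<x$, the bridge exceeds $x$ before time $a$ with probability $e^{-2x(x-y)/a}$. Integrating over $y$ gives, for $0<a<1$,
\[
q_a(x):=\PP\Big(\max_{t\le a}B(t)>x\Big)=\bar\Phi\Big(\frac{x}{\sqrt{a(1-a)}}\Big)+e^{-2x^2}\Phi\Big(\frac{(2a-1)x}{\sqrt{a(1-a)}}\Big),
\]
while $q_0(x)=0$ and $q_1(x)=e^{-2x^2}$. We also use Kuiper's formula \cite{Kuiper},
\[
K(x):=\PP(\max B-\min B>2x)=2\sum_{j\ge1}(16j^2x^2-1)e^{-8j^2x^2}.
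\]

\begin{prop}\label{explicit}
For $\alpha\in(0,1)$ and $x>0$,
\[
\Big|\Pi_\alpha(x)-\max_{0\le a\le\beta}\big(q_a(x)+q_{\beta-a}(x)\big)\Big|\le K(x),\qquad
\Big|\sup_{0<\alpha'<1}\Pi_{\alpha'}(x)-e^{-2x^2}-2\bar\Phi(2x)\Big|\le K(x).
\]
If $0<\alpha<1/2$, then $\Pi_\alpha(x)\sim e^{-2x^2}$ as $x\to\infty$.
\end{prop}

\begin{proof}
Let $E_1$ and $E_2$ be the events that the first and the second term of $Y_{\alpha,a}$ exceed $x$. Their probabilities are $q_a(x)$ and, by time reversal, $q_{\beta-a}(x)$. If $\max B-\min B\le2x$, then $E_1$ and $E_2$ cannot both occur, and the third term is at most $x$. So the indicator of $\{Y_{\alpha,a}>x\}$ equals $1_{E_1}+1_{E_2}$ outside an event of probability $K(x)$. The two always differ by at most $1$, which proves the first bound. Next,
\[
q_a(x)+q_{\beta-a}(x)\le q_a(x)+q_{1-a}(x)=e^{-2x^2}+2\bar\Phi\Big(\frac x{\sqrt{a(1-a)}}\Big)\le e^{-2x^2}+2\bar\Phi(2x),
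\]
with equality in the limit for $a=\beta/2$ and $\alpha\to0$. This proves the second bound. Finally, $\Pi_\alpha(x)\ge q_\beta(x)$, and $q_\beta(x)\sim e^{-2x^2}$ if $\beta>1/2$, while $\bar\Phi(2x)$ and $K(x)$ are $o(e^{-2x^2})$.
\end{proof}

\begin{ex}\emph{The $5\%$ constant.}
At $x=1.274$ we have $e^{-2x^2}+2\bar\Phi(2x)+K(x)<0.0499$. At $x=1.272$ we have $e^{-2x^2}+2\bar\Phi(2x)-K(x)>0.0501$. So for every fixed $\alpha\in(0,1)$, the test that rejects $H_0$ when $\beta\sqrt n\,d_n>1.274$ has asymptotic size below $0.05$, uniformly in $F$ and $F_0$. The same constant gives a uniform $95\%$ lower confidence bound for $d$, and $1.272$ fails for small $\alpha$. Kolmogorov's quantile $1.358$, used in \cite{BIM}, is needed only at $\alpha=0$. \hfill$\Box$
\end{ex}

\section{Conclusions}\label{concl}

The central limit theorem for the trimmed Kolmogorov distance holds with no assumptions. Its Gaussian approximation has uniform error of exact order $\log n/\sqrt n$, and its least favourable law comes from contamination at one point.

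Some finer questions remain. For fractional trimming we have shown that point masses are least favourable only up to a shift of $3/(2\sqrt n)$ in the threshold, and we do not know whether the shift can be removed. The position of the worst point mass is given by a one-dimensional maximization, not in closed form. Finally, the model $F_0$ in Theorem \ref{main}(c) depends on $n$, so that result concerns the uniform rate and not the rate for each fixed pair.

\appendix
\setcounter{section}{1}
\setcounter{lemma}{0}
\section*{Appendix}

We prove Theorem \ref{main}. Besides the classical Berry--Esseen theorem, we use three published results.

\begin{itemize}
\item[(R1)] (\cite{KMT}, with the constants of \cite{BM}.) For $n\ge2$ there are independent uniform variables $U_1,\dots,U_n$, with empirical d.f.\ $H_n$, and a Brownian bridge $B$, such that $b_n(t)=\sqrt n(t-H_n(t))$ satisfies $\PP(\sqrt n\|b_n-B\|>12\log n+z)\le2e^{-z/6}$ for all $z>0$.
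\item[(R2)] (\cite{Borell}.) Gaussian measures are log-concave. In particular, a continuous convex function of $B$ has a log-concave d.f.
\item[(R3)] (\cite{Nagaev65}.) The d.f.\ of the standardized sum of $j$ independent copies of a nondegenerate variable with finite third moment differs from $\Phi(v)$ by at most $Cj^{-1/2}(1+|v|)^{-3}$ at each $v$. The constant depends only on the law of the variable.
\end{itemize}

\medskip\noindent\textbf{Proof of Theorem \ref{main}, parts (a) and (b).}
Take $X_j=F^{-1}(U_j)$ in (R1), so that $F_n=H_n\circ F$. Proposition \ref{dual}, applied to $F_n$, gives
\[
S_n=\sup_{I=(x,y]}\Big\{w_I\big(b_n(F(y))-b_n(F(x))\big)-\sqrt n\,\ell(I)\Big\}.
\]
By \eqref{weight}, $|S_n-Z_n|\le\|b_n-B\|$. This proves the coupling inequality.

Since $\ell\ge0$, $Z_n$ is nonincreasing in $n$. The definition of $\mathcal T$ and the continuity of $B$ give $-\|B\|\le Z\le Z_n\le\|B\|$. Fix a path of $B$, and choose $I_n$ attaining $Z_n$ within $1/n$. Then $\sqrt n\,\ell(I_n)\le2\|B\|+1$, so $\ell(I_n)\to0$. Along a subsequence the associated triples converge to a point of $\mathcal T$, and hence $\lim Z_n\le Z$. Together with the coupling, this proves (a).

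Let $H$ be the d.f.\ of $Z_n$ or of $Z$, and let $\Psi$ be the d.f.\ of $\|B\|$. By (R2), $\log H$ is concave, and $H\ge\Psi>0$ on $(0,\infty)$. So for $x\ge x_0$ and $\varepsilon>0$,
\[
H(x+\varepsilon)-H(x)\le\log H(x+\varepsilon)-\log H(x)\le\frac{2\varepsilon}{x_0}\log\frac{H(x_0)}{H(x_0/2)}\le\frac{2\varepsilon}{x_0}\log\frac1{\Psi(x_0/2)}.
\]
This is the Lipschitz bound. Taking $z=3\log n$ in the coupling, we get $|S_n-Z_n|\le\varepsilon_n:=15\log n/\sqrt n$ outside an event of probability $2/\sqrt n$. When $\varepsilon_n\le x_0/2$, the Lipschitz bound on $[x_0/2,\infty)$ gives the last claim of (b). For the other $n$ that claim is trivial once $C$ is large enough. \hfill$\Box$

\medskip
For part (c), let $N$ be a Poisson process of unit rate, let $\xi^N(t)=t-N(t)$, and let $\xi^W=W$ be a Brownian motion. The first lemma computes the bias produced at a single scale. The second shows that these biases add up over many scales. We write $\varphi=\Phi'$.

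\begin{lemma}\label{onescale}
As $s\to\infty$, uniformly in $u\in\R$,
\[
\chi_s(u):=\E\big(\xi^W(s^2)+su\big)_+-\E\big(\xi^N(s^2)+su\big)_+\longrightarrow-\tfrac16\,u\,\varphi(u).
\]
\end{lemma}

\begin{proof}
The two variables have the same mean, and $|y|=\pi^{-1}\int_\R(1-\cos ty)\,t^{-2}dt$. Hence
\[
\chi_s(u)=\frac1{2\pi}\int_\R\mathrm{Re}\Big[e^{itsu}\Big(e^{s^2(e^{-it}-1+it)}-e^{-s^2t^2/2}\Big)\Big]\frac{dt}{t^2}.
\]
The Poisson characteristic function has modulus $e^{-s^2(1-\cos t)}$, which is periodic with integral $O(1/s)$ over a period. So the region $|t|>\pi$ contributes $O(1/s)$. For $|t|\le\pi$, the difference of the two characteristic functions is at most $\frac16s^2|t|^3e^{-2s^2t^2/\pi^2}$ in modulus. Substitute $t=v/s$. By dominated convergence, this difference times $s/v^2$, restricted to $|v|\le\pi s$, converges in $L^1(dv)$ to $\frac i6ve^{-v^2/2}$. Therefore $\chi_s(u)$ converges uniformly to $-\frac1{12\pi}\int v\sin(uv)e^{-v^2/2}dv=-\frac16u\varphi(u)$.
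\end{proof}

\begin{lemma}\label{cascade}
There are an integer $L\ge5$ and a constant $c_0>0$ with the following property. For every $k\ge1$ there are $\Lambda_k\in[4L^{2k},8L^{2k}]$, points $0<t_1<\dots<t_r<\Lambda_k$, and a nonincreasing $1$-Lipschitz function $h$ with $h(0)=h(t_1)=0>h(t_2)$, such that the variables
\[
M_k^N=\max_i\big(\xi^N(t_i)+h(t_i)\big),\qquad M_k^W=\max_i\big(\xi^W(t_i)+h(t_i)\big)
\]
have second moments at most $16\Lambda_k$ and satisfy $\E M_k^W-\E M_k^N\ge c_0k$.
\end{lemma}

\begin{proof}
Let $L\ge5$ be an integer, to be fixed at the end, and let $\sigma_k=L^k$. Constants denoted by $C$ depend neither on $L$ nor on $k$.

\emph{Step 1: construction.} A block of level $0$ is a single marked point. A block of level $k$ is the concatenation
\[
\text{gap},\quad\text{block of level }k-1,\quad\text{gap},\quad\text{gap},\quad\text{block of level }k-1,\quad\text{gap},
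\]
in which each gap has length $\sigma_k^2$. The continuous function $h$ starts at $0$. It decreases linearly by $\sigma_k$ across the second gap, is constant on the other three, and is defined recursively on the two sub-blocks. The length $\Lambda_k=2\Lambda_{k-1}+4\sigma_k^2$ lies in $[4\sigma_k^2,8\sigma_k^2]$. The $t_i$ are the marked points, and $h$ has the stated properties.

\emph{Step 2: a recursion.} For either process $\xi$, consider the maximum as seen from the two ends of the block:
\[
\zeta_k=\sigma_k^{-1}\big(M_k,\ M_k-\xi(\Lambda_k)-h(\Lambda_k)\big),\qquad\zeta_0=0 .
\]
Let $\eta_1,\dots,\eta_4$ be the increments of $\xi+h$ over the four gaps, and let $\theta_k=\sigma_k^{-1}(\eta_1,-\eta_2,\eta_3,-\eta_4)$. This vector has mean $(0,1,0,0)$ and independent coordinates of variance $1$. If $\zeta_{k-1}$ and $\zeta'_{k-1}$ belong to the two sub-blocks, then
\begin{equation}\label{rec}
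\zeta_k=\mathcal R\big(L^{-1}(\zeta_{k-1},\zeta_{k-1}')+\theta_k\big),\qquad
\mathcal R(y)=\big(y_1+(y_3-y_2)_+,\ y_4+(y_2-y_3)_+\big),
\end{equation}
and $\zeta_{k-1}$, $\zeta'_{k-1}$, $\theta_k$ are independent. To see \eqref{rec}, note that $y_2$ and $y_3$ are the rescaled maxima of the two halves measured from the midpoint. Likewise $y_1$ is the left maximum measured from the left end, and $y_4$ is the right maximum measured from the right end.

The map $\mathcal R$ is $\sqrt3$-Lipschitz and vanishes at $0$. It satisfies $\mathcal R(y+a\one)=\mathcal R(y)+a\one$, where $\one$ is a vector of ones. In $L^2$ norm we get $\|\zeta_k\|_2\le\sqrt3(\sqrt2\|\zeta_{k-1}\|_2/L+\sqrt5)$. By induction $\|\zeta_k\|_2\le8$, which proves the moment bound.

Put $\Delta_k=\E M_k^W-\E M_k^N$ and $\gamma_k=\Delta_k-\Delta_{k-1}$. The vector $\tilde\zeta_k=\zeta_k^N+(\Delta_k/\sigma_k)\one$ has the same mean as $\zeta_k^W$, and $\|\tilde\zeta_k\|_2\le C$. With independent ingredients, define
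\begin{gather*}
Y^N=L^{-1}(\tilde\zeta_{k-1},\tilde\zeta'_{k-1})+\theta_k^N,\qquad
Y^*=L^{-1}(\tilde\zeta_{k-1},\tilde\zeta'_{k-1})+\theta_k^W,\\
Y^W=L^{-1}(\zeta^W_{k-1},\zeta'^{\,W}_{k-1})+\theta_k^W .
\end{gather*}
By \eqref{rec}, $\zeta_k^W$ has the law of $\mathcal R(Y^W)$, and $\tilde\zeta_k$ has the law of $\mathcal R(Y^N)+(\gamma_k/\sigma_k)\one$. Comparing the means of the first coordinates gives
\begin{equation}\label{gamma}
\gamma_k=\sigma_k\big(\E\mathcal R_1(Y^W)-\E\mathcal R_1(Y^N)\big).
\end{equation}

\emph{Step 3: two comparisons.} Let $\mathcal F_j$ be the class of functions $f$ on $\R^j$ such that $|f(y)-f(y')|\le(1+|y|+|y'|)|y-y'|$ for all $y,y'$. Let
\[
\rho_k=\sup_{f\in\mathcal F_2}|\E f(\tilde\zeta_k)-\E f(\zeta_k^W)|,\qquad\text{so that }\rho_0=0 .
\]
We claim that, for $g\in\mathcal F_4$,
\begin{equation}\label{two}
|\E g(Y^N)-\E g(Y^*)|\le\frac C{\sigma_k},\qquad|\E g(Y^*)-\E g(Y^W)|\le\frac{C\rho_{k-1}}{L^2}.
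\end{equation}

For the first bound, replace the four coordinates of $\theta_k^N$ one at a time. Conditionally on everything else, $g$ is a function of the centred coordinate $v$ that is being replaced. Its derivative is at most $C(1+|v|+|R|)$ in modulus, where $R$ collects the other variables and $\E|R|^2\le C$. Up to sign, the Poisson coordinate is a standardized sum of $\sigma_k^2$ independent Poisson variables of mean $1$. Integration by parts and (R3) bound each replacement by
\[
C\sigma_k^{-1}\,\E\int(1+|v|+|R|)(1+|v|)^{-3}dv\le C/\sigma_k .
\]

For the second bound, replace the two sub-blocks one at a time. We treat the first; the second is handled in the same way. Let $\theta$ be the Gaussian vector formed by the first two coordinates of $\theta_k^W$. Let $R$ denote the last two coordinates of the argument of $g$, and put $\bar g(z)=\E g(z+\theta,R)$ for $z\in\R^2$. Then $|\nabla\bar g(z)|\le C(1+|z|)$. Moving one derivative onto the Gaussian density shows that the Hessian of $\bar g$ is also bounded by $C(1+|z|)$. Using the Hessian bound for $|z|\le1$ and the gradient bound for $|z|>1$, we obtain
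\[
|\nabla\bar g(z)-\nabla\bar g(0)|\le C|z|\qquad\text{for all }z .
\]
So the function $\zeta\mapsto\bar g(\zeta/L)-\nabla\bar g(0)\cdot\zeta/L$ belongs to $CL^{-2}\mathcal F_2$. Its linear term has the same expectation at $\tilde\zeta_{k-1}$ and at $\zeta^W_{k-1}$. This proves \eqref{two}.

\emph{Step 4: contraction.} Since $\mathcal R_1\in2\mathcal F_4$, \eqref{gamma} and \eqref{two} give $|\gamma_k|/\sigma_k\le C/\sigma_k+CL^{-2}\rho_{k-1}$. The moment bounds also give $|\gamma_k|/\sigma_k\le C$. If $f\in\mathcal F_2$, then $f\circ\mathcal R\in4\mathcal F_4$, and shifting $\mathcal R(Y^N)$ by $(\gamma_k/\sigma_k)\one$ changes the expectation of $f$ by at most $C|\gamma_k|/\sigma_k$. Hence $\rho_k\le C/\sigma_k+CL^{-2}\rho_{k-1}$, that is,
\[
\sigma_k\rho_k\le C+\frac CL\,\sigma_{k-1}\rho_{k-1}.
\]
For $L\ge2C$ it follows that $\sigma_k\rho_k\le2C$ for all $k$.

\emph{Step 5: each level contributes.} By \eqref{gamma}, the second bound in \eqref{two} and Step 4,
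\[
\gamma_k=\sigma_k\big(\E\mathcal R_1(Y^*)-\E\mathcal R_1(Y^N)\big)+O(1/L),
\]
uniformly in $k$. The first coordinates of $Y^*$ and $Y^N$ have the same mean, so only the term $(y_3-y_2)_+$ contributes. For these two vectors, $\sigma_k(y_3-y_2)$ is distributed as $\xi(2\sigma_k^2)+\sigma_k(-1+V/L)$, with $\xi=\xi^W$ and $\xi=\xi^N$ respectively. Here $V$ is the first coordinate of $\tilde\zeta'_{k-1}$ minus the second coordinate of $\tilde\zeta_{k-1}$. It is independent of $\xi$, and $\E|V|\le C$. Thus
\[
\gamma_k=\E\,\chi_{\sqrt2\sigma_k}\Big(\frac{-1+V/L}{\sqrt2}\Big)+O(1/L).
\]
The function $u\varphi(u)$ is Lipschitz, and $\sigma_k\ge L$. So Lemma \ref{onescale} shows that, as $L\to\infty$, $\gamma_k$ tends to $2c_0:=\varphi(1/\sqrt2)/(6\sqrt2)$ uniformly in $k\ge1$. Fix $L$ so large that $\gamma_k\ge c_0$ for all $k$. Since $\Delta_0=0$, we get $\Delta_k\ge c_0k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}, part (c).}
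Let $k$ be the largest integer such that $\Lambda:=\Lambda_k\le n^{1/4}$. For large $n$ we have $k\ge c_1\log n$, with $c_1>0$ absolute. Take $t_i$ and $h$ from Lemma \ref{cascade}, and put $p=\beta/5$ and $\tau_i=p+t_i/n$. Let $F=F_U$, and let $F_0$ be the step d.f.\ with jumps only at $\tau_1,\dots,\tau_r$ and $1$, determined by
\[
\beta F_0(\tau_i)=\tau_i+3p+h(t_i)/n=4p+(t_i+h(t_i))/n .
\]
Since $t+h(t)$ is nondecreasing, these values of $F_0$ are nondecreasing and lie in $[4/5,1)$ for large $n$. So $F_0$ is a d.f. Below, the constants in $O(\cdot)$ depend only on $\alpha$.

Let $G$ be a d.f.\ concentrated on $[0,1]$ with $G(\tau_r)\le3\beta/10$, and consider the quantity $w_I(\beta F_0(I)-G(I))$. It is at least $\beta/2$ for $I=(-\infty,\tau_r]$. It is at most $\beta/2$ for bounded intervals. For $I=(x,\infty)$ it is at most $\beta/5$ if $x\ge\tau_1$, and at most $G(\tau_r)$ if $x<\tau_1$. Among left half-lines, it is largest at one of the points $\tau_i$. Proposition \ref{dual} therefore gives
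\[
\beta\,d_K(F_0,R_\alpha(G))=\max_i\big(\beta F_0(\tau_i)-G(\tau_i)\big).
\]
For large $n$ we have $\tau_r\le\beta/4$, so this applies to $G=F$. We obtain $d=3/5$, $\ell((-\infty,\tau_i])=-h(t_i)/n$ and $Z=B(\tau_1)$. By Hoeffding's inequality it also applies to $G=F_n$, outside an event of exponentially small probability. Off that event,
\begin{equation}\label{Sn}
S_n=\sqrt n\,(p-F_n(p))+\frac1{\sqrt n}\max_i\big(t_i-N_n(t_i)+h(t_i)\big),
\end{equation}
where $N_n(t)$ counts the observations in $(p,p+t/n]$. Keeping only the half-lines $(-\infty,\tau_i]$ in the definition of $Z_n$ gives
\begin{equation}\label{Zn}
Z_n\ge B(p)+\frac1{\sqrt n}\max_i\Big(\sqrt n\big(B(p+t_i/n)-B(p)\big)+h(t_i)\Big).
\end{equation}

We now decouple the two terms of \eqref{Sn}. Let $\nu=n(1-F_n(p))$. Realize the observations above $p$ as the first $\nu$ terms of an infinite sequence of independent uniform variables on $(p,1]$, independent of $\nu$. Let $\nu'$ be an independent Poisson variable with mean $n(1-p)$. After rescaling, the first $\nu'$ terms form a unit-rate Poisson process $N$, which is independent of $\nu$. On $[0,\Lambda]$, the difference $|N_n-N|$ is bounded by the number of terms with index between $\nu$ and $\nu'$ that fall in $(p,p+\Lambda/n]$. This number is at least $2$ with probability at most
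\[
(2\Lambda/n)^2\,\E(\nu-\nu')^2\le4\Lambda^2/n\le4/\sqrt n .
\]
So, outside an event of probability $O(n^{-1/2})$,
\[
S_n\le\sqrt n\,(p-F_n(p))+(M_k^N+1)/\sqrt n,\qquad\text{with $M_k^N$ independent of }F_n(p).
\]

For \eqref{Zn}, let $\eta\sim N(0,1-p)$ be independent of $B$. The process
\[
W(t)=\sqrt n\big(B(p+t/n)-B(p)\big)+\frac{t\,(B(p)+\eta)}{\sqrt n\,(1-p)}
\]
is a Brownian motion independent of $B(p)$. By Chebyshev's inequality, the last term exceeds $1$ in modulus somewhere on $[0,\Lambda]$ with probability $O(\Lambda^2/n)$. So, outside an event of probability $O(n^{-1/2})$,
\[
Z_n\ge B(p)+(M_k^W-1)/\sqrt n,\qquad\text{with $M_k^W$ independent of }B(p).
\]

Let $\Theta(x)=\PP(B(p)>x)$. Then $\Theta'=-\varphi_\alpha$, and $\Theta''$ is bounded. Apply the Berry--Esseen theorem to $F_n(p)$, conditionally on $M_k^N$, and then Taylor's formula. Uniformly in $x$,
\begin{align*}
\PP(Z_n>x)-\PP(S_n>x)&\ge\E\,\Theta\Big(x-\frac{M_k^W-1}{\sqrt n}\Big)-\E\,\Theta\Big(x-\frac{M_k^N+1}{\sqrt n}\Big)-O(n^{-1/2})\\
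&\ge\varphi_\alpha(x)\,\frac{\E M_k^W-\E M_k^N}{\sqrt n}-O(\Lambda/n)-O(n^{-1/2}).
\end{align*}
By Lemma \ref{cascade}, $\E M_k^W-\E M_k^N\ge c_0c_1\log n$. This completes the proof. \hfill$\Box$

\end{document}
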